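\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Self delta-equivalence in 3-manifolds]{Self delta-equivalence for links in 3-manifolds whose covering Milnor invariants vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Milnor invariants in which no component occurs more than twice. Yasuhara proved that if those of length $\leq 2n-1$ vanish for an $n$-component link in $S^3$, then those of length $2n$ determine its self $\Delta$-equivalence class. We prove this for links with null-homotopic components in every compact oriented $3$-manifold $M$, using the Milnor invariants of the lifts to the universal cover, and we determine which values occur. In particular, we characterize the links in $M$ that are self $\Delta$-equivalent to a trivial link. The bound $2n-1$ is optimal whenever $n\geq2$ and $|\pi_1(M)|>2$: with $2n-2$ in its place, one concordance class can contain infinitely many self $\Delta$-equivalence classes. We also allow self $C_{k_i}$-moves on the $i$th component, and find all $(k_1,\dots,k_n)$ for which the vanishing of the corresponding Milnor invariants forces a link in $S^3$ to be equivalent to a completely split link.
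\end{abstract}

\maketitle

\section{Introduction}

The Milnor invariants $\ov\mu_L(I)$ of an $n$-component link $L$ in $S^3$ are indexed by finite sequences $I$ in $\{1,\dots,n\}$ \cite{M1,M2}. Write $|I|$ for the length of $I$, write $r_i(I)$ for the number of entries equal to $i$, and put $r(I)=\max_i r_i(I)$. A \emph{self $C_k$-move} is a $C_k$-move of Habiro \cite{H} whose $k+1$ strands lie on one component. Self $C_1$-moves generate link-homotopy. A $C_2$-move is equivalent to a $\Delta$-move \cite{MN}, and self $C_2$-moves generate \emph{self $\Delta$-equivalence}. Self $C_k$-moves preserve the invariants with $r\leq k$ \cite{FY}. For $k=2$, Yasuhara proved the following converse.

\begin{thm}[{\cite[Theorem 1.3]{Y}}]\label{old}
Among $n$-component links in $S^3$ whose Milnor invariants of length $\leq 2n-1$ with $r\leq2$ vanish, the invariants of length $2n$ with $r=2$ form a complete set of self $\Delta$-equivalence invariants.
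\end{thm}

Two-component links in $S^3$ had been classified by Nakanishi and Ohyama \cite{NO}; see \cite{Mel} for another proof. Later work gave a structure theorem for self $C_k$-equivalence \cite{HM}, classifications modulo concordance \cite{Y2,MeY,CST}, and a sufficient condition for a knot in the complement of a trivial link to be $\Delta$-equivalent to a trivial knot \cite{FSTY}. For general $3$-manifolds there are equivariant linking numbers and their relatives \cite{KL,S1,S2,Ko}, and there are concordance invariants of Milnor type (see \cite{St} and its references). We know of no earlier version of Theorem~\ref{old} in that setting. We prove one here.

Throughout, $M$ is a compact connected oriented $3$-manifold, possibly with boundary, with fundamental group $\pi$ and universal cover $\wt M$. Links are smooth, ordered and oriented. We call $L=K_1\cup\dots\cup K_n$ \emph{null-homotopic} if each $K_i$ is null-homotopic in $M$. A \emph{marking} of such a link is a choice of one lift $\wt K_i\subset\wt M$ of each component. We give the lift $h\wt K_i$ $(h\in\pi)$ the \emph{index} $(h,i)$ and the \emph{color} $i$. Any finite set of lifts is in a natural way a link in $S^3$ (Section~3). Hence $\ov\mu_L(I)$ is defined for every finite sequence $I$ of indices. Now $r_i(I)$ denotes the number of entries of color $i$, and again $r(I)=\max_i r_i(I)$.

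\begin{thm}\label{main}
Let $L$ and $L'$ be $n$-component null-homotopic links in $M$ whose Milnor invariants of length $\leq 2n-1$ with $r\leq 2$ vanish. They are self $\Delta$-equivalent if and only if they have markings for which $\ov\mu_L(I)=\ov\mu_{L'}(I)$ whenever $|I|=2n$ and $r(I)=2$.
\end{thm}

\begin{rem}
(1) Theorem~\ref{old} is the case $M=S^3$. Our proof does not use it.\\
(2) Proposition~\ref{values} lists the values that these invariants take, and hence lists the equivalence classes.\\
(3) One may take for $M$ the exterior of any link $L_0$. The theorem then concerns self $\Delta$-moves on $L_0\cup L$ that are not allowed on $L_0$.
\end{rem}

For a null-homotopic link $L$, let $L(2)$ be its $2$-parallel, framed so that the two parallel copies of each lift have linking number zero.

\begin{cor}\label{trivial}
The following are equivalent for a link $L$ in $M$.\\
{\rm(1)} $L$ is self $\Delta$-equivalent to a trivial link.\\
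{\rm(2)} $L$ is null-homotopic and all its Milnor invariants with $r\leq2$ vanish.\\
{\rm(3)} $L$ is null-homotopic and $L(2)$ is link-homotopic to a trivial link.
\end{cor}

\begin{cor}\label{conc}
Links that satisfy the hypothesis of Theorem~\ref{main} and are concordant in $M\times[0,1]$ are self $\Delta$-equivalent. In particular, a link concordant to a trivial link is self $\Delta$-equivalent to it.
\end{cor}

One would like to weaken the vanishing hypothesis, perhaps after refining the indeterminacy of the invariants. The next theorem shows that no concordance invariants can do this, even for one step.

\begin{thm}\label{sharp}
Suppose that $|\pi|>2$ and $n\geq2$. There are infinitely many mutually concordant $n$-component null-homotopic links in $M$, no two of them self $\Delta$-equivalent, whose Milnor invariants of length $\leq 2n-2$ with $r\leq2$ vanish.
\end{thm}

\begin{rem}
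(1) Only $S^3$ and $\mathbb RP^3$, possibly punctured, are excluded. Some restriction is necessary: for a $2$-component link in $S^3$, linking number zero already implies the hypothesis of Theorem~\ref{old}. Concordant, inequivalent $2$-component links in $S^3$ were known; see \cite[Remark 1.8]{Y}.\\
(2) We do not classify the links in $M$ that fail the vanishing hypothesis.
\end{rem}

Theorem~\ref{main} is a case of a result in which the move depends on the component. Let $\bk=(k_1,\dots,k_n)$ with $k_1\geq\dots\geq k_n\geq1$, and put $|\bk|=\sum k_i$. The \emph{$\bk$-equivalence} is generated by isotopy and by self $C_{k_i}$-moves on the $i$th component, for all $i$. These carry markings along. A \emph{$\bk$-index} is a sequence $I$ with $r_i(I)\leq k_i$ for all $i$.

\begin{thm}\label{weights}
Suppose that no $k_i$ equals $2$, or that every $k_i>1$ is even. Let $L$ and $L'$ be marked null-homotopic links in $M$. Assume, for each of them, that the sublink formed by the components with $k_i\geq3$ can be made trivial by the allowed moves, and that $\ov\mu(I)=0$ for every $\bk$-index with $|I|<|\bk|$. Then $L$ and $L'$ are $\bk$-equivalent as marked links if and only if $\ov\mu_L(I)=\ov\mu_{L'}(I)$ for every $\bk$-index with $|I|=|\bk|$.
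\end{thm}

This also strengthens Theorem~\ref{old} in $S^3$. As recalled in \cite[Remark 1.6]{Y}, a link with vanishing Milnor invariants need not be self $C_3$-equivalent to a split link. We determine exactly which moves suffice.

\begin{thm}\label{sphere}
For $n\geq2$ the following are equivalent.\\
{\rm(1)} Every $n$-component link in $S^3$ with $\ov\mu(I)=0$ for all $\bk$-indices $I$ is $\bk$-equivalent to a completely split link.\\
{\rm(2)} Either $k_2=1$, or $k_2=2$ and $k_1$ is even.

When {\rm(2)} holds, the links in $S^3$ with $\ov\mu(I)=0$ for all $\bk$-indices of length $<|\bk|$ are classified up to $\bk$-equivalence by the $C_{k_1}$-equivalence class of the first component and the invariants of the $\bk$-indices of length $|\bk|$.
\end{thm}

To prove Theorem~\ref{weights} we make $n-1$ components trivial and study the last one in their complement. This is Milnor's plan for link-homotopy \cite{M1}. Related uses of covering spaces and double point loops for $\Delta$-moves appear in \cite{FSTY,Mel}, and Milnor invariants of lifts to branched covers appear in \cite{KWY}. The algebraic point of our proof is Lemma~\ref{basis}, which shows that no $2$-torsion obstruction is left over.

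\section{Claspers}

We use simple $C_k$-trees as in \cite{H} and \cite[Section 2]{Y}. Such a tree has $k+1$ leaves, each grasping one strand. Surgeries along simple $C_k$-trees with all leaves on one component generate the same relation as self $C_k$-moves on it. We use the following standard facts \cite[Section 3]{H}.

A surgery is supported in a thin ball around the tree, so it can be kept away from other components and from auxiliary paths. If one of the grasped strands is deleted, the surgery becomes an isotopy in this ball. A sequence of surgeries can be performed simultaneously along disjoint trees. Finally, a $\Delta$-move can be performed in its ball by two crossing changes of opposite signs between any chosen two of its three strands.

\begin{lem}\label{trees}
{\rm(1) (\cite[Proposition 2.8]{Y}, cf.\ \cite[Proposition 3.1]{FY})} Choose $k+1\geq2$ leaves of a simple tree for a link or string link. Surgery along the tree is realized by surgeries along simple $C_k$-trees whose leaves grasp the same components as the chosen leaves.\\
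{\rm(2) (\cite{Hb,MiY}, see \cite[Proposition 2.6]{Y})} A $p$-component Brunnian string link is obtained from the trivial one by surgeries along simple $C_{p-1}$-trees, each with a leaf on every component.
\end{lem}

Let $X$ be a connected oriented $3$-manifold with fundamental group $G$. Let $a\mapsto\ov a$ be the involution of $\Z[G]$ that inverts group elements. For a null-homotopic knot $K\subset X$ with a chosen lift $\widehat K$ to the universal cover of $X$, put
\[\lambda(K)=\sum_{u\neq1}\lk(\widehat K,u\widehat K)\,(u-1)\in\Z[G].\]
This is the usual equivariant self-linking number; cf.\ \cite{S1}. A crossing change of $K$ has a \emph{class} $u^{\pm1}$, determined by the condition that $\widehat K$ passes through $u\widehat K$ and $u^{-1}\widehat K$. If its sign is $\varepsilon$, it changes $\lambda(K)$ by
\begin{equation}\label{cross}
\varepsilon\,(u+u^{-1}-2).
\end{equation}
The next lemma is essentially the degree one case of \cite[Section 4]{H}.

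\begin{lem}\label{knots}
{\rm(1)} The values of $\lambda$ are the elements $a+\ov a$, where $a\in\Z[G]$ has augmentation zero.\\
{\rm(2)} Two null-homotopic knots with chosen lifts are $\Delta$-equivalent, compatibly with the lifts, if and only if they have the same $\lambda$.
\end{lem}

\begin{proof}
The null-homotopic knots are those obtained from a trivial knot $U$ by crossing changes, whose signs and classes can be prescribed. This gives (1). The two crossing changes of a $\Delta$-move have the same class and opposite signs, so $\Delta$-moves preserve $\lambda$.

For the converse, note that the choice of a lift of $U$ can be changed at will by carrying $U$ around a loop. So every $K$ is obtained from one fixed lifted knot $U$ by surgery along disjoint simple $C_1$-trees, each with a sign and a class. By \cite[Theorems 4.3 and 4.7]{H}, the following operations preserve the $\Delta$-equivalence class of the result: passing an edge through $U$ or through an edge; adding a full twist to an edge; sliding a leaf past a leaf of another tree; and deleting two parallel trees that differ by a half twist. Hence only the sign and class of each tree matter, and two trees with the same class and opposite signs cancel. A tree of class $1$ can be moved into a small ball. It then produces a local knot, which $\Delta$-moves remove \cite{MN}.

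Thus $K$ is determined up to $\Delta$-moves by the signed number of trees in each nontrivial class. The elements $u+u^{-1}-2$ of the different nontrivial classes are linearly independent, so $\lambda(K)$ determines these numbers.
\end{proof}

\section{Milnor invariants}

For a link in $S^3$, choose a meridian $x_c$ of each component $c$. Express the preferred longitudes as words in the meridians, modulo a deep term of the lower central series. The Magnus expansion substitutes $1+X_c$ for $x_c$. The coefficient of $X_{c_1}\cdots X_{c_m}$ in the expansion of the longitude of $e$ is $\mu(c_1\dots c_me)$. Then $\ov\mu(I)$ is the class of $\mu(I)$ modulo the numbers $\mu(I')$, where $I'$ runs over the cyclic permutations of proper subsequences of $I$. It does not depend on the choices. We need the following properties.

\begin{lem}[{\cite{M2}; \cite{Ca} for (4)}]\label{milnor}
{\rm(1)} $\ov\mu(I)$ is unchanged by cyclic permutations of $I$, and by tying local knots in the link.\\
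{\rm(2)} Let $I_1,I_2$ be nonempty sequences and $e$ an index. If the invariants $\ov\mu(Ie)$ have no indeterminacy for the shuffles $I$ of $I_1$ and $I_2$, then their sum over all shuffles is zero.\\
{\rm(3)} $\ov\mu(I)$ is unchanged if components are replaced by zero framed parallels, and each entry of $I$ by any one of its parallels.\\
{\rm(4)} $\ov\mu(I)$ is a concordance invariant.
\end{lem}

A \emph{punctured sphere} is $S^3$ with the interiors of finitely many disjoint balls removed. Choose a finite union $\Sigma\subset M$ of disjoint spheres, including one parallel to each boundary sphere, that cuts $M$ into punctured irreducible manifolds. The interior of a compact irreducible oriented $3$-manifold has universal cover $\mathbb R^3$ or $S^3$, by \cite{W} and Perelman's geometrization theorem \cite{MT}. So the interior of $\wt M$ is assembled, in the pattern of a tree, from copies of $\mathbb R^3$ and $S^3$ with locally finite families of balls removed. It follows that the lifts of the spheres of $\Sigma$ generate $\pi_2(\wt M)$, and that every compact subset of the interior of $\wt M$ lies in a punctured sphere $Q\subset\wt M$.

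Given finitely many lifts of components of $L$, choose such a $Q$ containing them, and cap it off with balls. This gives a link in the oriented $S^3$. Enlarging $Q$ does not change this link, by the Schoenflies theorem, so it is well defined. Its group is the fundamental group of its complement in $\wt M$. Its Milnor invariants are the $\ov\mu_L(I)$ of the introduction.

Deck transformations preserve orientation, so $\ov\mu_L(hI)=\ov\mu_L(I)$, where $h(g,i)=(hg,i)$. We call $hI$ a \emph{translate} of $I$. A concordance of null-homotopic links carries a marking along and lifts to annuli, any finitely many of which lie in some $Q\times[0,1]$. Hence Lemma~\ref{milnor} holds for marked links in $M$. Note that the invariant of a $\bk$-index is an integer if the invariants of all shorter $\bk$-indices vanish.

\begin{lem}\label{invariance}
If $I$ is a $\bk$-index, then $\ov\mu_L(I)$ is an invariant of the $\bk$-equivalence of marked links.
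\end{lem}

\begin{proof}
Let $\ell$ be the link formed by the lifts occurring in $I$. A $C_{k_i}$-tree with all leaves on $K_i$ lifts to disjoint trees, finitely many of which meet $\ell$. We treat these one at a time. A tree with a leaf on a lift outside $\ell$ does not change $\ell$.

Otherwise, since $k_i+1>r_i(I)$, there is a lift $c$ that occurs $p\geq1$ times in $I$ and carries at least $p+1$ leaves. By Lemma~\ref{trees}(1), the surgery is realized by self $C_p$-moves on $c$. By Lemma~\ref{milnor}(3) we may assume that every other component occurs only once in $I$. Self $C_p$-moves preserve the Milnor invariants in which no index occurs more than $p$ times \cite[Theorem 2.1]{FY}, and the lemma follows.
\end{proof}

\section{Knots in the complement of a trivial link}

All marked trivial links with a given number of components are isotopic, since each component can be carried around any loop. Fix one, $O=O_1\cup\dots\cup O_{n-1}$. Write
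\[G=\pi_1(M\setminus O)=\pi*\langle x_1,\dots,x_{n-1}\rangle,\]
where $x_i$ lifts, at the base point of $\wt M$, to a meridian of $\wt O_i$. The kernel $N$ of $G\to\pi$ is free on the elements $x_c=hx_ih^{-1}$, $c=(h,i)$, and $x_c$ is a meridian of the lift $c$. Let $N_i$ be the normal closure of $x_i$ in $G$, and let $\mathfrak a_i$ be the two-sided ideal of $\Z[G]$ generated by $X_i=x_i-1$. With $\Gamma_q$ denoting the lower central series, put
\[P=\prod_{i<n}\Gamma_{k_i+1}N_i,\qquad \fJ=\sum_{i<n}\mathfrak a_i^{\,k_i+1},\qquad A=\Z[G]/\fJ,\qquad d=\sum_{i<n}k_i.\]

A \emph{word} of degree $m$ is a product
\[W=g_0X_{i_1}g_1\cdots X_{i_m}g_m\qquad(g_j\in\pi)\]
in which each $X_i$ occurs at most $k_i$ times. Thus $m\leq d$. With $X_c=x_c-1$, each word can be written uniquely as $X_{c_1}\cdots X_{c_m}g$ with $g\in\pi$.

The words form a $\Z$-basis of $A$. Indeed, adjoin free variables $X_i$ to $\Z[\pi]$, and kill the monomials in which some $X_i$ occurs more than $k_i$ times. The resulting ring has the words as a basis, and $1+X_i$ is a unit in it. So $x_i\mapsto1+X_i$ and $X_i\mapsto x_i-1$ give inverse isomorphisms between $A$ and this ring. In this basis, the map $N\to A$ is a truncated Magnus expansion.

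The following is a colored form of a known fact; see \cite{M1,AMY}.

\begin{lem}\label{kernel}
An element $w\in N$ has image $1$ in $A$ if and only if $w\in P$.
\end{lem}

\begin{proof}
Since $\Gamma_qN_i\subset1+\mathfrak a_i^q$, elements of $P$ have image $1$. As $N_i$ is normal, an iterated commutator of the $x_c$ with more than $k_i$ entries of color $i$ lies in $\Gamma_{k_i+1}N_i$. In particular $\Gamma_{d+1}N\subset P$. So it suffices to show that an element $w\in\Gamma_qN$ with image $1$ lies in $P\,\Gamma_{q+1}N$.

The group $\Gamma_qN/\Gamma_{q+1}N$ is the degree $q$ part of the free Lie ring on the $X_c$, and the Magnus expansion embeds it in the free associative ring. Split the class of $w$ according to the number $r_i$ of letters of each color $i$. The parts with $r_i\leq k_i$ for all $i$ vanish, because $w$ has image $1$. The other parts are represented by products of commutators lying in $P$.
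\end{proof}

The involution of $\Z[G]$ preserves $\fJ$. For a word $W$ put $W^*=g_m^{-1}X_{i_m}\cdots g_1^{-1}X_{i_1}g_0^{-1}$. In $A$ we have $\ov W=(-1)^mW^*+(\text{terms of higher degree})$. We call $W$ a \emph{palindrome} if $W=W^*$.

\begin{lem}\label{basis}
If $k_1,\dots,k_{n-1}$ are even, then $A$ has a $\Z$-basis that is permuted by the involution. Consequently, if $a+\ov a=0$ in $A$, then $a=b-\ov b$ for some $b\in A$.
\end{lem}

\begin{proof}
We choose elements of three kinds.

(i) From each pair $\{W,W^*\}$ with $W\neq W^*$, pick one member $W$, and take $W$ and $\ov W$.

(ii) A palindrome of even degree $m$ has the form $UgU^*$, where $g=g_{m/2}$ and $g^2=1$. If $g\neq1$ or $m=0$, take $Ug\ov U$. This is fixed by the involution.

(iii) A palindrome of odd degree has the form $UX_iU^*$. Take $f=UX_i\ov U$ and
\[f+\ov f=UX_i^2x_i^{-1}\ov U=\pm UX_iX_iU^*+(\text{terms of higher degree}).\]
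The letter $X_i$ occurs an odd number of times in $UX_iU^*$, and $k_i$ is even. Hence $UX_iX_iU^*$ is again a word. Each palindrome of even degree not treated in (ii) arises in this way exactly once.

Up to sign, every word is the lowest term of exactly one chosen element. Since degrees are bounded, the chosen elements form a basis. Replacing each $f+\ov f$ by $\ov f$ gives a basis permuted by the involution. If $a+\ov a=0$, then $a$ has coefficient zero on each fixed basis element, and opposite coefficients on each interchanged pair. This proves the last assertion.
\end{proof}

Now let $L=O\cup K$ be a marked null-homotopic link. Isotope $K$ so that its marked lift $e=(1,n)$ passes through the base point of $\wt M$. Then $K$ represents an element $w(K)\in N$. If $w(K)=1$, the base point selects a lift of $K$ to the universal cover of $M\setminus O$, and $\lambda(K)\in\Z[G]$ is defined.

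\begin{lem}\label{moves}
{\rm(1)} For $p\in P$, the marked link $O\cup K$ is $\bk$-equivalent to some $O\cup K'$ with $w(K')=p\,w(K)$.\\
{\rm(2)} If $w(K)=1$ and $a\in\fJ$, it is $\bk$-equivalent to some $O\cup K'$ with $w(K')=1$ and $\lambda(K')=\lambda(K)+a+\ov a$.
\end{lem}

\begin{proof}
Write $[y,y']=yy'y^{-1}y'^{-1}$. The group $P$ is generated by the elements $p$, and $\fJ$ is additively generated by the elements $a$, of the form
\[p=[y_1,[y_2,\dots,[y_k,y_{k+1}]\dots]],\qquad a=(y_1-1)\cdots(y_{k+1}-1)u.\]
Here $i<n$, $k=k_i$, the $y_j$ are conjugates of $x_i$, and $u\in G$. So it suffices to treat $p^{\pm1}$ and $\pm a$.

Join the base point $z_0\in K$ to $k+1$ points of $O_i$ by arcs that determine the meridians $y_j$. In case (2), add an arc from $z_0$ to another point $z_1\in K$ that represents $u$ when closed up along $K$. We may take the arcs embedded and disjoint except at $z_0$. Thicken their union to a disk $D$ meeting $L$ transversely and positively, exactly at the endpoints of the arcs. A product neighborhood of $D$ meets $L$ in a trivial string link.

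Denote the loops in $D$ around the points of $O_i$ again by $y_j$, and the loop around $z_1$ by $y_0$. Replace the trivial string link by the pure braid in which only $z_0$ moves, along the loop $p^{\pm1}$ in case (1), and along
\[[y_1,[y_2,\dots,[y_{k+1},y_0]\dots]]^{\pm1}\]
in case (2). This gives a link $O\cup K'$. The braid is Brunnian and has $k+1$ strands on $O_i$. By Lemma~\ref{trees}, the replacement is realized by self $C_k$-moves on $O_i$. This proves (1).

In case (2), the loop is a product of factors $(vy_0v^{-1})^{\varepsilon}$, where each $v$ is a product of the $y_j^{\pm1}$ with $j\geq1$. Induction on the length of the commutator gives
\[\sum\varepsilon v=\pm(y_1-1)\cdots(y_{k+1}-1).\]
Each factor is inserted by one crossing change between the strands of $z_0$ and $z_1$. Its class is $(vu)^{\pm1}$ and its sign is $\varepsilon$. By \eqref{cross}, $\lambda$ changes by $\pm(a+\ov a)$, and both signs occur.
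\end{proof}

\begin{lem}\label{coeff}
Let $X_{c_1}\cdots X_{c_m}g$ be a word other than $1$.\\
{\rm(1)} If $g=1$, its coefficient in $w(K)$ represents $\ov\mu_L(c_1\dots c_me)$.\\
{\rm(2)} If $w(K)=1$, its coefficient in $\lambda(K)$ represents $\ov\mu_L(c_1\dots c_mbe)$, where $b=(g,n)$.
\end{lem}

\begin{proof}
Push the base point slightly off $K$. For the lifts $c$ of components of $O$, choose meridians that map to $x_c\in G$. Setting the variables of color $n$ equal to zero in the Magnus expansion of a loop then gives the expansion of its image in $N$. Applied to the longitude of $e$, this proves (1).

For (2), let $y$ and $l$ in $\pi_1(M\setminus L)$ lift to the meridian and the preferred longitude of $e$ at the base point. Since $w(K)=1$, we can write
\[l=\prod_j(u_jyu_j^{-1})^{\varepsilon_j}.\]
Let $v_jg_j$, with $v_j\in N$ and $g_j\in\pi$, be the image of $u_j$ in $G$. In the universal cover of $M\setminus O$, the loop $u_jyu_j^{-1}$ lifts to a meridian of $v_jg_j\widehat K$. Taking linking numbers, we find that
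\begin{equation}\label{lam}
\sum_j\varepsilon_jv_jg_j-\lambda(K)\in\Z\cdot1.
\end{equation}

For each $h\in\pi$ choose $h'\in\pi_1(M\setminus L)$ with image $h$ in $G$, and use $h'yh'^{-1}$ as the meridian of $(h,n)$. Then $u_jyu_j^{-1}$ is the conjugate of the meridian of $(g_j,n)$ by a loop with image $v_j$. Write $E$ for the Magnus expansion. Modulo monomials with at least two letters of color $n$,
\[E(l)=1+\sum_j\varepsilon_jE(v_j)X_{(g_j,n)}E(v_j)^{-1}.\]
Here the variables of the lifts outside the finite sublink in question are set to zero. The coefficient of $X_{c_1}\cdots X_{c_m}X_b$ in $E(l)$ is therefore that of $X_{c_1}\cdots X_{c_m}$ in $\sum_{g_j=g}\varepsilon_jE(v_j)$. Now apply \eqref{lam}.
\end{proof}

\begin{lem}\label{low}
Suppose that $k_n=2$, $w(K)=1$ and $0\leq q\leq d$. The invariants of all $\bk$-indices of length $\leq q+1$ vanish if and only if the image of $\lambda(K)$ in $A$ has no term of degree $<q$. In that case, each $\bk$-index of length $q+2$ with nonzero invariant is a rearrangement of a translate of $c_1\dots c_q(g,n)e$, for some word $X_{c_1}\cdots X_{c_q}g$ occurring in $\lambda(K)$.
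\end{lem}

\begin{proof}
The `only if' part follows from Lemma~\ref{coeff}(2). The coefficient of the word $1$ is determined by the others, since $\lambda(K)$ has augmentation zero.

For the rest we use induction on the length of a $\bk$-index $I$, so assume that the invariants of shorter $\bk$-indices vanish. If $r_n(I)=0$, then $\ov\mu_L(I)=0$ because $O$ is trivial. Otherwise, permute $I$ cyclically and translate it so that it ends with $e$. If $r_n(I)=1$, then $\ov\mu_L(I)=0$ by Lemma~\ref{coeff}(1). If $r_n(I)=2$, write $I=I_1bI_2e$ with $b$ of color $n$. When $I_2$ is nonempty, the shuffle relation for $I_1b$ and $I_2$ expresses $-\ov\mu_L(I)$ as a sum of invariants of rearrangements with fewer entries after $b$. So $\ov\mu_L(I)$ is an integer combination of invariants of rearrangements ending with $be$. These are given by Lemma~\ref{coeff}(2), apart from $\ov\mu_L(ee)=0$.
\end{proof}

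\section{Self $\Delta$-equivalence of null-homotopic links}

\begin{proof}[Proof of Theorem~\ref{weights}]
The `only if' part is Lemma~\ref{invariance}. We prove the `if' part by induction on $n$, starting with the empty link. If $k_n\geq3$, both links are $\bk$-equivalent to the marked trivial link by assumption. So let $k_n\leq2$.

The hypotheses pass to the sublinks formed by the first $n-1$ components. All $\bk$-indices of these sublinks have length $\leq d<|\bk|$, so their invariants vanish. By induction both sublinks are equivalent to $O$. We perform these equivalences away from the last components. Thus we may assume that $L=O\cup K$ and $L'=O\cup K'$.

Suppose that $k_n=1$, so that $|\bk|=d+1$. The invariants in Lemma~\ref{coeff}(1) are integers, and they agree for $L$ and $L'$. Hence $w(K)$ and $w(K')$ have the same image in $A$. By Lemmas~\ref{kernel} and \ref{moves}(1), we may assume that $w(K)=w(K')$. Then $K$ and $K'$ are homotopic as based loops in $M\setminus O$, so they are related by self crossing changes, compatibly with the markings.

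Suppose that $k_n=2$, so that $|\bk|=d+2$ and all $k_i$ are even. Now the invariants in Lemma~\ref{coeff}(1) vanish. By Lemmas~\ref{kernel} and \ref{moves}(1), we may assume that $w(K)=w(K')=1$. By Lemma~\ref{coeff}(2), and since both have augmentation zero, $\lambda(K)$ and $\lambda(K')$ have the same image in $A$.

Use Lemma~\ref{knots}(1) to write $\lambda(K')-\lambda(K)=a+\ov a$ with $a\in\Z[G]$. By Lemma~\ref{basis}, $a=b-\ov b+a'$ with $b\in\Z[G]$ and $a'\in\fJ$. Therefore
\[\lambda(K')-\lambda(K)=a'+\ov{a'}.\]
By Lemma~\ref{moves}(2), we may assume that $\lambda(K)=\lambda(K')$ in $\Z[G]$. Lemma~\ref{knots}(2) now shows that $K$ and $K'$ are $\Delta$-equivalent in $M\setminus O$, compatibly with the markings.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{main} and Corollaries~\ref{trivial} and \ref{conc}]
Theorem~\ref{main} is the case $\bk=(2,\dots,2)$. Taking $L'$ trivial shows that (1) and (2) of Corollary~\ref{trivial} are equivalent. By Lemma~\ref{milnor}(3), condition (2) says that the invariants of $L(2)$ with $r=1$ vanish. The case $\bk=(1,\dots,1)$ shows that this is equivalent to (3). Corollary~\ref{conc} follows from Theorem~\ref{main} and Lemma~\ref{milnor}(4).
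\end{proof}

We now list the classes. Take $\bk=(2,\dots,2)$, so that $d=2n-2$. Lemma~\ref{knots} covers $n=1$, so let $n\geq2$. For a marked link as in Theorem~\ref{main}, put
\[\Theta(L)=\sum\ov\mu_L\big(c_1\dots c_d\,(g,n)\,(1,n)\big)\,X_{c_1}\cdots X_{c_d}\,g,\]
the sum being over the words of degree $d$.

\begin{prop}\label{values}
The map $\Theta$ is a bijection from the marked self $\Delta$-equivalence classes of these links to the free abelian group with the following basis, where $W=g_0X_{i_1}g_1\cdots X_{i_d}g_d$ has degree $d$:
\begin{itemize}
\item $W+W^*$, for each pair $\{W,W^*\}$ with $W\neq W^*$;
\item $W$, for each palindrome with $g_{n-1}=1$;
\item $2W$, for each palindrome with $g_{n-1}\neq1$.
\end{itemize}
The unmarked classes are the orbits under conjugating each $X_i$, and the whole sum, by elements of $\pi$.
\end{prop}

\begin{proof}
By the proof of Theorem~\ref{weights}, each class contains a link $O\cup K$ with $w(K)=1$. Its $\Theta$ is the image of $\lambda(K)$ in $A$, and this determines the class. By Lemmas~\ref{knots}(1) and \ref{low}, the values are exactly the elements $a+\ov a$ of $A$ with no term of degree $<d$.

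In the notation of Lemma~\ref{basis}, the group $\{a+\ov a\mid a\in A\}$ is spanned by the elements $W+\ov W$, $f+\ov f$ and $2Ug\ov U$. Their lowest terms are linearly independent. So the values are spanned by those whose lowest term has degree $d$, which are the listed elements up to sign. Finally, replacing each $\wt K_i$ by $h_i\wt K_i$ replaces $X_i$ by $h_i^{-1}X_ih_i$ for $i<n$, and conjugates $\Theta$ by $h_n$.
\end{proof}

\section{Splitting links in $S^3$}

\begin{lem}\label{odd}
Let $\bk=(2m-1,2)$ with $m\geq2$. There is a $2$-component link in $S^3$ that is not $\bk$-equivalent to a split link, although $\ov\mu(I)=0$ for all $\bk$-indices $I$.
\end{lem}

For $m=2$, compare the mod $2$ invariants in \cite[Theorem 6.1]{MeY}.

\begin{proof}
Let $O$ be a trivial knot, with group $\langle t\rangle$. By Lemma~\ref{knots}, there is a null-homotopic knot $K$ in its complement with $\lambda(K)=(t+t^{-1}-2)^m$. After $\Delta$-moves we may assume that $K$ is unknotted in $S^3$ \cite{MN}. The image of $\lambda(K)$ in $A=\Z[t^{\pm1}]/(t-1)^{2m}$ is zero. By Lemma~\ref{low}, the invariants of all $\bk$-indices of $O\cup K$ vanish.

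Suppose that $O\cup K$ is $\bk$-equivalent to a split link. Using disjoint trees, perform the moves on the first component first. We get a knot $O'$, related to $O$ by $C_{2m-1}$-moves in $S^3\setminus K$, such that $K$ is $\Delta$-equivalent in $S^3\setminus O'$ to a knot in a ball. So $K$ is null-homotopic in $S^3\setminus O'$, and has $\lambda=0$ there.

For a knot $C\subset S^3\setminus K$, let $C^\tau\subset S^3$ be its image after $+1$-surgery on $K$. Assume that $K$ is null-homotopic in $S^3\setminus C$, and let $\lambda_C(t)$ be the abelianization of its $\lambda$ there. The lifts of $K$ to the infinite cyclic cover of $S^3\setminus C$ are null-homologous. Removing them adds to the Alexander module a free summand generated by a meridian. The surgery curve is $1+\lambda_C(t)$ times this meridian. So the Alexander polynomial of $C^\tau$ is $1+\lambda_C(t)$ times that of $C$. For the Conway polynomials this gives
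\[\nabla_{O^\tau}=1+z^{2m},\qquad \nabla_{O'^\tau}=\nabla_{O'}.\]

Define integers $a_j(C)$ by the identity of power series $\nabla_C=\prod_{j\geq1}(1+(-z^2)^j)^{a_j(C)}$. Conant, Mostovoy and Stanford proved that, for $m\geq2$, the residue $v=a_m\bmod2$ is a Vassiliev invariant of order $\leq2m-1$ (\cite{CMS}; see also \cite[Section 1 and Theorem 3.1]{Co}).

The difference of two knots related by a $C_{2m-1}$-move is a signed sum of singular knots with $2m-1$ double points, obtained by changes inside the ball of the move \cite[Section 6]{H}. On these, $v$ depends only on the chord diagram, which surgery on $K$ does not alter. Hence $v(C^\tau)-v(C)$ is unchanged by $C_{2m-1}$-moves in $S^3\setminus K$. But it is $1$ for $C=O$ and $0$ for $C=O'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Assume (2). The stated invariants are preserved by $\bk$-equivalence. Conversely, suppose that they agree for $L$ and $L'$. Knots modulo $C_{k_1}$-equivalence form a group under connected sum \cite[Section 5]{H}. Let $C$ be an inverse of the first component $K_1$ of $L$, and tie $C$ locally in the first components of both links. This does not change the Milnor invariants. Theorem~\ref{weights} applies to the new links, so they are $\bk$-equivalent. Tying $K_1$ locally in both first components cancels $C$, so $L$ and $L'$ are $\bk$-equivalent. This proves the classification. Taking for $L'$ the split union of $K_1$ and a trivial link gives (1).

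Assume that (2) fails. It suffices to disprove (1) for $n=2$, since we can then add split trivial components. If $k_2=2$, then $k_1$ is odd and Lemma~\ref{odd} applies. If $k_2\geq3$, then $\bk$-equivalence implies self $C_3$-equivalence. By \cite[Example 3.3]{FY}, Whitehead doubling both components of the Hopf link gives a boundary link that is not self $C_3$-equivalent to a split link. All its Milnor invariants vanish, so (1) fails.
\end{proof}

\section{Links with nonzero Milnor invariants of length $2n-1$}

In this section $\bk=(2,\dots,2)$ and $n\geq2$. We first define an invariant of a knot together with a path. It is a relative form of the type one invariants of \cite{KL,Ko}. We then show that nonzero Milnor invariants of length $2n-1$ single out the path.

Let $\gamma:S^1\to\wt M$ parametrize a lift $c$ of a null-homotopic knot in $M$. Put $z=\gamma(1)$ and let $h\in\pi\setminus\{1\}$. Let $D:B^2\to\wt M$ extend $\gamma$ and miss $h^{\pm1}z$. Let $\delta$ be a path in $\wt M\setminus c$ from $h^{-1}z$ to $hz$. The triangle $T=\{(e^{is},e^{it})\mid 0\leq s\leq t\leq2\pi\}$, suitably oriented, gives a $2$-cycle
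\[T+(B^2\times1)+(1\times B^2)-(\text{the diagonal})\]
in $B^2\times B^2$. Let $Z$ be a $3$-chain bounded by it. The map $D\times D$ sends this cycle to the complement of $\Lambda_h=\{(hq,q)\mid q\in\wt M\}$. Define
\[\omega_h(D,\delta)=(D\times D)(Z)\cdot\Lambda_h-D\cdot\delta.\]
This does not depend on $Z$. We fix the sign conventions so that the two intersection numbers jump equally when $D$ passes through $hz$.

\begin{lem}\label{omega}
{\rm(1)} The number $\omega_h$ is constant under deformations of $(\gamma,D,\delta)$ in which the knot in $M$ stays embedded and $\delta$ misses $c$.\\
{\rm(2)} Consider a crossing change of the knot at parameters $0<s<t<2\pi$, away from the projection of $\delta$. If $\gamma(e^{is})=h\gamma(e^{it})$ at the singular moment, it changes $\omega_h$ by its sign, up to a fixed convention. Otherwise it preserves $\omega_h$. In particular, $\Delta$-moves away from the projection of $\delta$ preserve $\omega_h$.\\
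{\rm(3)} Replacing $D$ by another extension $D'$ changes $\omega_h$ by $\iota_h(D'-D)$, where $\iota_h:\pi_2(\wt M)\to\Z$ is a homomorphism depending only on $h$. If $h$ has finite order, then $\iota_h=0$. Otherwise $\iota_{h^2}=\iota_h$.
\end{lem}

\begin{proof}
(1) The two terms can jump only when $D$ passes through $hz$ or $h^{-1}z$. At $hz$ the jumps cancel by convention. Compare this with a passage through $h^{-1}z$ of the same local degree. The jump of $D\cdot\delta$ is reversed, because this is the other end of $\delta$. In the first term, $1\times B^2$ now crosses $\Lambda_h$ in place of $B^2\times1$. In oriented coordinates, $\Lambda_h$ is the zero set of $(p,q)\mapsto p-hq$. Its derivative in $p$ has positive determinant. Its derivative in $q$ has negative determinant, as the dimension is $3$. So the jump of the first term is reversed too, and the jumps again cancel.

(2) The image of $T$ crosses $\Lambda_h$ exactly in the stated case. The sign is that of the frame formed by the two tangent vectors and the relative velocity, which is the sign of the crossing change. The two crossing changes of a $\Delta$-move involve the same two arcs in a ball and have opposite signs, so they cancel.

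(3) Let $S$ be a lift of a sphere of $\Sigma$ (Section 3), and consider $\omega_h(D+S,\delta)-\omega_h(D,\delta)$. This does not depend on $\delta$, because $S$ separates $\wt M$. The jumps in (2) do not depend on $D$, and any two maps of a disk are homotopic. So the difference does not depend on $(\gamma,D)$ either.

To compute it, take $D$ to be a small disk next to $S$. Then $D$ and $D+S$ lie in a collar of $S$ that is disjoint from its translates. The first term of $\omega_h$ vanishes for both. Hence the difference is $-S\cdot\delta$, where $\delta$ runs from near $h^{-1}S$ to near $hS$. The spheres $S$ generate $\pi_2(\wt M)$, so we obtain the homomorphism $\iota_h$.

The lifts of the spheres of $\Sigma$ are the edges of a tree, on which $\pi$ acts without inversions and freely on edges. If $h$ fixes a vertex, as it does when it has finite order, then $S$ and $h^{\pm1}S$ are equally far from that vertex. So $S$ does not separate $h^{-1}S$ from $hS$, and $\iota_h=0$. Otherwise $h$ translates along an axis. Then $S$ separates $h^{-1}S$ from $hS$ exactly when it lies on the axis, and the sign is given by the direction of translation. Finally, $h^2$ fixes a vertex if $h$ does, and otherwise has the same oriented axis.
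\end{proof}

Now let $L$ be a null-homotopic link whose invariants of length $\leq2n-2$ with $r\leq2$ vanish. Let $c$ be a lift of $K_1$, with $\gamma,z,D$ as above.

\begin{defi}
A \emph{pattern} at $c$ is a triple $\xi=(h,I^+,I^-)$, where $h\in\pi\setminus\{1\}$ and $I^\pm$ are sequences of $2n-1$ lifts, such that:\\
(a) the entries of $cI^\pm$ are distinct, $r(cI^\pm)=2$, the sequence $I^\pm$ begins with $h^{\pm1}c$, and $I^+$ and $I^-$ end with the same lift $e$;\\
(b) $|\ov\mu_L(I^+)|=|\ov\mu_L(I^-)|=1$;\\
(c) $\ov\mu_L(I)=0$ if $I$ consists, in any order, of $c$ and $2n-2$ distinct entries of $I^+$, or of $c$ and $2n-2$ distinct entries of $I^-$.
\end{defi}

Write $I^+=c_1\dots c_{2n-2}e$, and let $\ell$ be the link formed by the entries of $cI^+$. By (c), all invariants of $\ell\setminus e$ without repeated indices vanish. So its link group in the sense of \cite{M1} is the reduced free group on any system of meridians. Elements of this group have a Magnus expansion modulo monomials with a repeated variable.

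Take a base point on $e$, and a path $\alpha$ from it to $hz\in c_1$ that otherwise misses $\ell\setminus e$. Use the meridian of $c_1$ given by $\alpha$, and arbitrary meridians of the other components. Let $p(\alpha)$ be the coefficient of $X_cX_{c_1}\cdots X_{c_{2n-2}}$ in the expansion of the loop $e$.

The nonconstant terms of this expansion have degree $\geq2n-2$. By (c), those of degree $2n-2$ do not contain $X_c$. Conjugating the meridian of a component $u$ replaces $X_u$ by $X_u+[Y,X_u]+\cdots$, where $Y$ is linear and the bracket is the ring commutator. This can create the monomial $X_cX_{c_1}\cdots X_{c_{2n-2}}$ only from $X_{c_1}\cdots X_{c_{2n-2}}$, and only for $u=c_1$. Thus $p(\alpha)$ depends only on $\alpha$. By (b), prefixing a loop $\rho$ to $\alpha$ changes it by $\pm\lk(\rho,c)$.

Call $\alpha$ \emph{normal} if $p(\alpha)=0$. Normal paths exist, and any two with the same ends differ by a loop that has linking number zero with $c$. Choose a normal path $\alpha^+$ for $I^+$. In the same way choose a normal path $\alpha^-$ for $I^-$, from the same base point to $h^{-1}z$. Put
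\[\beta(\xi,D)=\omega_h\big(D,(\alpha^-)^{-1}\alpha^+\big).\]
This does not depend on the normal paths, since $D\cdot\rho=\pm\lk(\rho,c)$ for a loop $\rho$. The base points on $c$ and $e$ can be moved continuously, dragging the paths along. By Lemma~\ref{omega}(1), $\beta$ does not depend on them either.

Let $\Phi(L)\subset\Z$ consist of the following numbers:
\begin{itemize}
\item $\beta(\xi,D)$, for patterns $\xi=(h,\dots)$ at $c$ with $h$ of finite order;
\item $\beta(\xi,D)-\beta(\xi',D)$, for patterns $\xi=(h,\dots)$ and $\xi'=(h^2,\dots)$ at $c$ with $h$ of infinite order.
\end{itemize}
By Lemma~\ref{omega}(3), these do not depend on $D$. Applying deck transformations shows that $\Phi(L)$ does not depend on $c$.

\begin{lem}\label{Phi}
{\rm(1)} The set $\Phi(L)$ is a self $\Delta$-equivalence invariant.\\
{\rm(2)} Suppose that only finitely many sequences of length $2n-1$ with $r\leq2$ contain $c$ and have nonzero invariant. Then $\Phi(L)$ is finite.
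\end{lem}

\begin{proof}
(1) Invariance under isotopy is clear. By Lemma~\ref{invariance}, a self $\Delta$-move takes patterns to patterns. Given a pattern, we may assume that the ball of the move misses the projections of the base points, paths and meridians.

The link $\ell$ has only two components of each color. So in each lift of the ball, either one of the three strands is missing from $\ell$, or two of them lie on the same component of $\ell$. Hence $\ell$ changes by a link-homotopy supported in the lifted balls. Such a link-homotopy preserves the expansion of $e$ in the chosen meridians \cite{M1}. The same holds for $I^-$, so normal paths stay normal. By Lemma~\ref{omega}(2), $\beta$ is unchanged.

(2) Choose a punctured sphere $Q$ containing the image of $D$ and all entries of those finitely many sequences. For a pattern $(h,I^+,I^-)$, the sequences $h^{\mp1}I^\pm$ are among them. So there are finitely many patterns for each $h$, and the entries of $I^\pm$ lie in $h^{\pm1}Q$.

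For all but finitely many $h$ we have $hQ\cap Q=\emptyset$. For such $h$, choose $\alpha^\pm$ and the meridians of the entries of $I^\pm$ inside $h^{\pm1}Q$. The expansion of $e$ then does not involve $X_c$, so the paths are normal. They miss $D$, and $D\times D$ misses $\Lambda_h$. Therefore $\beta(\xi,D)=0$. So $\beta(\,\cdot\,,D)$ takes finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
There is $g\in\pi$ with $g^2\neq1$. Otherwise $\pi$ would be a finite elementary abelian $2$-group. It would then act freely on a homotopy $3$-sphere, and so have order at most $2$. Put $H=\{g\}$ if $g$ has finite order, and $H=\{g,g^2\}$ otherwise.

\smallskip
{\bf Step 1}: \emph{A link $L_0$ with a pattern for each $h\in H$.}
In the notation of Section~4, put $q=2n-3$ and
\[\theta_h=h\,X_1\Big(\prod_{j=2}^{n-1}X_j\,gX_jg^{-1}\Big)h\in\Z[G].\]
By Lemma~\ref{knots}(1), there is a link $L_0=O\cup K$ with $w(K)=1$ and $\lambda(K)=\sum_{h\in H}(\theta_h+\ov{\theta_h})$. The lowest part of $\lambda(K)$ in $A$ is $\sum(\theta_h-\theta_h^*)$, of degree $q$. The words $\theta_h$ and $\theta_h^*$ involve the lifts $(h,1)$ and $(h^{-1},1)$ of $O_1$, respectively, and all these lifts are distinct.

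By Lemma~\ref{low}, the invariants of $L_0$ of length $\leq2n-2$ with $r\leq2$ vanish. Moreover, each sequence of length $2n-1$ with $r\leq2$ and nonzero invariant is an ordering of a translate of one of the sets
\[S_h=\{(1,1),\,(h^{-1},n),\,(h,n)\}\cup\{(1,j),(g,j)\mid 1<j<n\}\qquad(h\in H).\]
Put $c=(1,1)$. If such a sequence contains $c$, it is an ordering of some $S_h$ itself. In particular, the hypothesis of Lemma~\ref{Phi}(2) holds.

Fix $h\in H$ and write $\theta_h=X_{c_1}\cdots X_{c_q}h^2$, so that $c_1=hc$. Put $b=(h^2,n)$ and $e=(1,n)$. By Lemma~\ref{coeff}(2), the sequence $I^+=c_1\dots c_qbe$ has invariant $1$, and every other ordering of $c_1,\dots,c_q$ followed by $be$ has invariant $0$. The shuffle relation for $c_1$ and $c_2\dots c_qb$ therefore gives $\ov\mu(c_2\dots c_q\,b\,c_1e)=-1$. By cyclic symmetry and translation,
\[I^-=h^{-2}(c_1\,e\,c_2\dots c_q\,b)\]
has invariant $-1$. It begins with $h^{-1}c$ and ends with $e$.

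Thus $\xi_h=(h,I^+,I^-)$ satisfies (a) and (b). It also satisfies (c). Indeed, each $S_{h'}$ contains two lifts of $K$ different from $e$, while $I^\pm$ contains only one.

\smallskip
{\bf Step 2}: \emph{Concordant links $L_1,L_2,\dots$.}
Suppose that $L_j$ is concordant to $L_0$. It has the same Milnor invariants, so the $\xi_h$ are patterns for it. Choose base points, meridians and normal paths for them. Let $V\subset M$ be a thin solid torus that misses their projections and meets $L_j$ in one short arc of the first component. Choose it so that its core, lifted from the arc on $c$, ends on $gc$.

Take a small disk $E\subset V$ near the arc and disjoint from $L_j$. Form the band sum of the first component with $\partial E$, along a band in $V$ that leaves the arc, passes once through $E$, runs once around $V$, and ends on $\partial E$. The resulting link $L_{j+1}$ is concordant to $L_j$, by one birth and one saddle.

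The chosen paths remain normal. To see this, note that the band of a lift $fc$ $(f\in\pi)$ pierces only the disk belonging to $fg^{-1}c$. Each link $\ell$ used to define normality contains just two lifts of the first component. Since $g^2\neq1$, they cannot each pierce the other's disk. So we can retract an unpierced disk together with its band, and then retract the other. This isotopy is supported in the preimage of $V$, and it restores the link $\ell$ of $L_j$.

\smallskip
{\bf Step 3}: \emph{The change of $\beta$.}
Pulling the band out of $E$ turns $L_{j+1}$ back into $L_j$. It takes two crossing changes, between $\partial E$ and the two sides of the band. The knot runs through the outgoing side, then $\partial E$, and then the returning side. With $s<t$ as in Lemma~\ref{omega}(2), the first crossing change has $\gamma(e^{is})=g^{-1}\gamma(e^{it})$, and the second has $\gamma(e^{is})=g\gamma(e^{it})$.

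Since $g\neq g^{-1}$, the value of $\beta(\xi_g,D)$ for $L_{j+1}$ differs from that for $L_j$ by $\pm1$, where $D$ is carried along. We make the difference $+1$ by choosing the side from which the band pierces $E$. If $g$ has infinite order, then $g^2\neq g^{\pm1}$, so $\beta(\xi_{g^2},D)$ does not change.

Hence there is an integer $\beta_0$ such that $\beta_0+j\in\Phi(L_j)$ for every $j$. By Lemma~\ref{Phi}, each $\Phi(L_j)$ is finite and depends only on the self $\Delta$-equivalence class of $L_j$. So each class contains only finitely many of the $L_j$, and infinitely many classes occur.
\end{proof}

\end{document}
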